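\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\dl}{Dl}

\renewcommand{\restriction}{\mathbin\upharpoonright}
\newcommand{\s}{\subseteq}
\newcommand{\cut}{{|}}
\newcommand{\conc}{{}^\frown}
\newcommand{\gch}{\textsf{\textup{GCH}}}
\newcommand{\lin}{\diamondsuit^{\mathrm{lin}}_\kappa}
\newcommand{\redulo}{\hookrightarrow_1}
\newcommand*{\sq}[1]{\mathrel{\le^{#1}}}
\newcommand*{\sqc}[1]{\mathrel{\subseteq^{#1}}}

\title{Inclusion modulo nonstationary, without condensation}
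\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fernandes, Moreno and Rinot showed that inclusion modulo the nonstationary ideal
can be made universal among the analytic quasi-orders of the generalized Baire space.
Their argument passes through local club condensation and a diamond principle that reflects $\Pi^1_2$-sentences.
We give a short, self-contained proof that uses neither.
The forcing is an explicit suborder of Cohen's poset,
and it adds a form of diamond in which the guesses at each level are linearly ordered.

\medskip

\textbf{Theorem.} Let $\kappa$ be an uncountable cardinal with $\kappa^{<\kappa}=\kappa$ and $2^\kappa=\kappa^+$.
Some ${<}\kappa$-directed-closed $\kappa^+$-cc poset of size $\kappa^+$ forces that,
whenever $S\s\kappa$ is stationary,
all analytic quasi-orders over $\kappa^\kappa$ have $1$-Lipschitz reductions to $(2^\kappa,{\sqc S})$.
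\end{abstract}

\maketitle

\section{Introduction}

Many natural \emph{quasi-orders} (reflexive and transitive relations) arise by comparing two functions pointwise
while disregarding a small set of coordinates.
The basic example is eventual domination over $\omega^\omega$.
Hechler \cite{Hec} showed that each $\sigma$-directed poset without a maximal element
embeds cofinally into it in a suitable $ccc$ extension.
This paper concerns the version in which $\omega$ is replaced by a regular uncountable cardinal $\kappa$,
and ``small'' means nonstationary.

\begin{defn} Let $S\s\kappa$ be stationary. For $\eta,\xi\in\kappa^\kappa$, write $\eta\sq S\xi$ iff
there is a club $C\s\kappa$ such that $\eta(\alpha)\le\xi(\alpha)$ for all $\alpha\in C\cap S$.
When $\eta$ and $\xi$ both lie in $2^\kappa$, we write $\eta\sqc S\xi$ instead.
\end{defn}

We give $\kappa^\kappa$ the topology generated by the sets $[s]:=\{\eta\in\kappa^\kappa\mid s\s\eta\}$, for $s\in\kappa^{<\kappa}$.
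A binary relation over $\kappa^\kappa$ is \emph{analytic} iff it is the projection to the first two coordinates of a closed subset of $(\kappa^\kappa)^3$.

\begin{defn} A map $f:\kappa^\kappa\rightarrow2^\kappa$ is \emph{$1$-Lipschitz} iff, for each $\alpha<\kappa$,
$f(\eta)\restriction\alpha$ depends only on $\eta\restriction\alpha$.
For a quasi-order $Q$ over $\kappa^\kappa$, the notation ${Q}\redulo{\sqc S}$ means that some $1$-Lipschitz map $f$ satisfies, for all $\eta,\xi\in\kappa^\kappa$,
$$(\eta,\xi)\in Q\iff f(\eta)\sqc Sf(\xi).$$
\end{defn}

Our purpose is to give a simpler proof of the main result of Fernandes, Moreno and Rinot \cite[Theorem~B]{FMR}.

\begin{thma} Assume $\gch$, and let $\kappa$ be regular and uncountable.
In some forcing extension that preserves cofinalities and $\gch$,
${Q}\redulo{\sqc S}$ holds for all analytic quasi-orders $Q$ over $\kappa^\kappa$ and all stationary $S\s\kappa$.
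\end{thma}

Here $Q$ and $S$ range over the extension.
Earlier, Hyttinen, Kulikov and Moreno \cite{HKM} had shown that $\sqc S$ is a complete analytic quasi-order in $L$,
for $S$ the set of ordinals below $\kappa$ of a fixed cofinality.
The proof in \cite{FMR} recreates by forcing the relevant features of $L$.
It quotes a theorem of Friedman and Holy \cite{FH} for inaccessible $\kappa$,
and one of Holy, Welch and Wu \cite{HWW} for successor $\kappa$,
to get local club condensation together with a definable well-order of $H_{\kappa^+}$.
A long argument modelled on Devlin's \cite{Dev} then yields a reflection principle $\dl^*_S(\Pi^1_2)$, from which the reductions are built.
Fernandes \cite{Fer} later replaced the forcing of \cite{FH} in this proof by an iteration of that of \cite{HWW}.
For stationary sets lying in the ground model there is a more direct forcing;
see \cite[\S4]{FMR2}, which builds on a poset of Sakai, and \cite[\S5]{Mor}.

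We replace condensation and second-order reflection by one elementary principle, denoted by $\lin$.
It provides, at each $\alpha<\kappa$, a family of guesses for structures on $\alpha$,
such that of any two guesses one is a section of the other.
In Section~2, we state the principle and force it in a single step, in the same way for all $\kappa$.

\begin{thmb} Suppose that $\kappa$ is uncountable, $\kappa^{<\kappa}=\kappa$ and $2^\kappa=\kappa^+$.
Then $\lin$ is forced by a ${<}\kappa$-directed-closed $\kappa^+$-cc poset of size $\kappa^+$.
\end{thmb}

In Section~3, we show that one $\lin$-sequence takes care of all stationary sets.

\begin{thmc} Suppose that $\kappa$ is uncountable, $\kappa^{<\kappa}=\kappa$ and $\lin$ holds.
Then ${Q}\redulo{\sqc S}$ for all analytic quasi-orders $Q$ over $\kappa^\kappa$ and all stationary $S\s\kappa$.
\end{thmc}

Two observations keep the proof of Theorem~C short.
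First, since the guesses at $\alpha$ are linearly ordered, the set $S$ determines a cut in them,
and this cut serves the purpose of the models constructed in \cite[\S2]{FMR}.
Second, there is no need to reflect to $\alpha$ the $\Pi^1_2$-statement that $Q$ is transitive:
it suffices to take the transitive closure of the local version of $Q$.
We use only the L\"owenheim--Skolem theorem, the $\Delta$-system lemma, and the basics of forcing as in \cite{Kun}.

Several ideas are borrowed.
Adding a club for each $\beta<\kappa^+$, along which the $\beta^{\text{th}}$ object is copied downwards,
is the method of the condensation forcings in \cite{FH,Wu,HWW}.
Stopping at the first point of $S$ in a club of elementary submodels is a device from the proofs of diamond principles in $L$,
used in this context in \cite{HKM,FMR}.
The form of the reduction, which compares $\eta\restriction\alpha$ with a guessed function, comes from the same two papers.
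The diagonalization in Claim~\ref{diagonal} is Kunen's argument for deriving $\diamondsuit$ from $\diamondsuit^-$ \cite[Chapter~II, \S7]{Kun},
which also underlies the transversal lemma of \cite{FMR}.

\section{A diamond with linearly ordered guesses}

From now on, $\kappa$ is an uncountable cardinal with $\kappa^{<\kappa}=\kappa$; in particular, it is regular.

\begin{convention} A \emph{relation on} an ordinal $\alpha$ is a subset of $\alpha^n$, for some positive $n<\omega$.
Tuples are identified with finite sequences, and elements of $\kappa^\kappa$ with their graphs.
For $x\s\kappa^{<\omega}$, $\nu<\kappa$ and $u\in\kappa^{<\omega}$, we put
$$x\cut\nu:=x\cap\nu^{<\omega}\qquad\text{and}\qquad(x)_u:=\{t\mid u\conc t\in x\},$$
and call $(x)_u$ a \emph{section} of $x$.
\end{convention}

\begin{defn} For $\alpha\le\kappa$ and $x\s\alpha^{<\omega}$, let:
\begin{itemize}
\item $\mathfrak A(\alpha,x):=\langle\alpha,{\in},(x\cap\alpha^n)_{0<n<\omega}\rangle$;
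\item $\Def(\alpha,x)$ be the set of relations first-order definable in $\mathfrak A(\alpha,x)$ with parameters;
\item $E(\alpha,x):=\{\nu\mid 0<\nu<\alpha\ \&\ \mathfrak A(\nu,x\cut\nu)\prec\mathfrak A(\alpha,x)\}$.
\end{itemize}
A \emph{chain on $\alpha$} is a family $\mathcal A$ of subsets of $\alpha^{<\omega}$ such that, for all $x,y\in\mathcal A$,
there is $u\in\alpha^{<\omega}$ with $x=(y)_u$ or $y=(x)_u$.
\end{defn}

For every $Z\s\kappa^{<\omega}$, the set $E(\kappa,Z)$ is a club in $\kappa$ consisting of limit ordinals.
If $\alpha$ is in this club, then $E(\alpha,Z\cut\alpha)=E(\kappa,Z)\cap\alpha$.
If, moreover, $Y$ is definable in $\mathfrak A(\kappa,Z)$ with parameters below $\alpha$,
then the same definition gives $Y\cut\alpha$ in $\mathfrak A(\alpha,Z\cut\alpha)$.
In particular, if such a $Y$ is a club in $\kappa$, then $Y\cap\alpha$ is unbounded in $\alpha$, so that $\alpha\in Y$.

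\begin{lemma}\label{sections} Suppose that $\alpha\le\kappa$ is a limit ordinal, $y\s\alpha^{<\omega}$, and $x=(y)_u$ for some $u\in\alpha^{<\omega}$.
Then $\Def(\alpha,x)\s\Def(\alpha,y)$, and $E(\alpha,y)\setminus E(\alpha,x)$ is bounded in $\alpha$.
\end{lemma}
\begin{proof} Replacing ``$t\in x$'' by ``$u\conc t\in y$'' translates formulas about $x$ into formulas about $y$ with the parameter $u$.
This gives the first assertion.
The same translation is valid for $x\cut\nu$ and $y\cut\nu$ whenever $u\in\nu^{<\omega}$,
so every $\nu\in E(\alpha,y)$ above the entries of $u$ is in $E(\alpha,x)$.
\end{proof}

\begin{defn}\label{principle} $\lin$ is the statement that there is a sequence $\langle\mathcal A_\alpha\mid\alpha<\kappa\rangle$ such that:
\begin{enumerate}[(1)]
\item each $\mathcal A_\alpha$ is a chain on $\alpha$;
\item every relation on $\kappa$ belongs to $\Def(\kappa,Z)$ for some guessed $Z\s\kappa^{<\omega}$,
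where $Z$ is \emph{guessed} iff $Z\cut\alpha\in\mathcal A_\alpha$ for all $\alpha\in E(\kappa,Z)$.
\end{enumerate}
\end{defn}

Clause~(2) extends to finitely many relations at a time, as may be seen by taking the product of the nonempty ones.

\medskip

For the rest of this section, assume that $2^\kappa=\kappa^+$.
Let $\langle X_\beta\mid\beta<\kappa^+\rangle$ list the subsets of $\kappa^{<\omega}$, each cofinally often,
and fix a bijection $e_\beta:|\beta|\rightarrow\beta$ for each $\beta<\kappa^+$.

\begin{defn} A \emph{frame} is a set $a\times\alpha$, where $\omega\le\alpha<\kappa$, $a$ is a nonempty subset of $\kappa^+$ of size less than $\kappa$,
and $a\cap\beta=e_\beta[\alpha]$ for all $\beta\in a$.
\end{defn}

If $M\prec H_{\kappa^{++}}$ contains $\langle e_\beta\mid\beta<\kappa^+\rangle$, $|M|<\kappa$ and $M\cap\kappa\in\kappa$,
then $(M\cap\kappa^+)\times(M\cap\kappa)$ is a frame.
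Hence every subset of $\kappa^+\times\kappa$ of size less than $\kappa$ is covered by a frame.

Let $p$ be a function from a frame $a_p\times\alpha_p$ to $2$.
For $\beta\in a_p$, put $C^p_\beta:=\{\nu<\alpha_p\mid p(\beta,\nu)=1\}$.
By recursion on $\beta\in a_p$, define a subset of $(\alpha_p)^{<\omega}$ that records $X_\beta\cut\alpha_p$, $C^p_\beta$, and all the sets defined before it:
\begin{align*}
Z^p_\beta:={}&\{\langle0\rangle\conc t\mid t\in X_\beta\cut\alpha_p\}\cup\{\langle1,\nu\rangle\mid\nu\in C^p_\beta\}\\
&\cup\{\langle2,i\rangle\conc t\mid i\in\alpha_p\cap|\beta|,\ t\in Z^p_{e_\beta(i)}\}.
\end{align*}
We note two properties.
\begin{enumerate}[(a)]
\item $\mathcal Z^p:=\{Z^p_\beta\mid\beta\in a_p\}$ is a chain on $\alpha_p$.
Indeed, if $\gamma<\beta$ are in $a_p$, then $\gamma=e_\beta(i)$ for some $i<\alpha_p$, and $Z^p_\gamma=(Z^p_\beta)_{\langle2,i\rangle}$.
\item If $q\supseteq p$ is another such function, then $Z^q_\beta\cut\alpha_p=Z^p_\beta$ for all $\beta\in a_p$.
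This follows by induction on $\beta$, since $e_\beta[\alpha_p]\s a_p$.
\end{enumerate}

\begin{defn}\label{poset} $\mathbb P$ consists of the functions $p$ from a frame to $2$ such that:
\begin{enumerate}[(i)]
\item for every $\beta\in a_p$, $C^p_\beta$ is closed in $\alpha_p$;
\item for every $\nu<\alpha_p$, $\mathcal A^p_\nu:=\{Z^p_\beta\cut\nu\mid\beta\in a_p,\ \nu\in C^p_\beta\}$ is a chain on $\nu$.
\end{enumerate}
The order is reverse inclusion.
\end{defn}

The zero function on any frame is a condition, and $|\mathbb P|=(\kappa^+)^{<\kappa}=\kappa^+$.
The next lemma gives both the chain condition and, in the case $p=q$, all the density facts that we need.

\begin{lemma}\label{amalgam} Suppose that $p,q\in\mathbb P$ agree on their common domain, $\alpha_p=\alpha_q=\alpha$, and $\mathcal Z^p=\mathcal Z^q$.
For every $d\s\kappa^+\times\kappa$ of size less than $\kappa$,
there is $r\le p,q$ such that $d\s\dom(r)$ and $\alpha\in C^r_\beta$ for all $\beta\in a_p\cup a_q$.
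\end{lemma}
\begin{proof} Choose a frame covering $d$ and $(a_p\cup a_q)\times(\alpha+1)$.
Let $r$ be the function on this frame that extends $p\cup q$, equals $1$ on $(a_p\cup a_q)\times\{\alpha\}$, and equals $0$ elsewhere.
Each $C^r_\beta$ is one of $\emptyset$, $C^p_\beta\cup\{\alpha\}$ and $C^q_\beta\cup\{\alpha\}$, so (i) holds.
To verify (ii) at $\nu<\alpha_r$, we use (b).

$\blacktriangleright$ If $\nu<\alpha$, then $\mathcal A^r_\nu=\mathcal A^p_\nu\cup\mathcal A^q_\nu$.
As $\mathcal A^p_\nu=\{z\cut\nu\mid z\in\mathcal Z^p,\ \langle1,\nu\rangle\in z\}$, and likewise for $q$,
this union equals the chain $\mathcal A^p_\nu$.

$\blacktriangleright$ If $\nu=\alpha$, then $\mathcal A^r_\nu=\mathcal Z^p\cup\mathcal Z^q=\mathcal Z^p$, which is a chain by (a).

$\blacktriangleright$ If $\nu>\alpha$, then $\mathcal A^r_\nu$ is empty.
\end{proof}

\begin{lemma}\label{preserve} $\mathbb P$ is ${<}\kappa$-directed-closed and has the $\kappa^+$-cc.
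\end{lemma}
\begin{proof} Let $r$ be the union of a nonempty directed family of fewer than $\kappa$ conditions.
By directedness, $\dom(r)$ is a frame, and any finitely many of its points lie in the domain of one member of the family.
A failure of (i) for $r$ involves one point $(\beta,\nu)$, and a failure of (ii) involves two points $(\beta,\nu)$ and $(\beta',\nu)$.
By (b), either failure would already occur in a member of the family. So $r\in\mathbb P$.

As $\kappa^{<\kappa}=\kappa$, there are at most $\kappa$ possible values of $(\alpha_p,\mathcal Z^p)$.
Thus, among any $\kappa^+$ conditions, $\kappa^+$ many share this value.
By the $\Delta$-system lemma, two of these agree on their common domain, and Lemma~\ref{amalgam} shows that they are compatible.
\end{proof}

In particular, $\mathbb P$ preserves cofinalities and $\kappa^{<\kappa}=\kappa$. We can now complete the proof of Theorem~B.

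\begin{thm}\label{forcing} $\mathbb P$ forces $\lin$.
\end{thm}
\begin{proof} Let $G$ be $\mathbb P$-generic, and put $g:=\bigcup G$.
By Lemma~\ref{amalgam} and genericity, every $d\in V$ as in that lemma is covered by the domain of a member of $G$.
So $g$ is a function from $\kappa^+\times\kappa$ to $2$, and a condition belongs to $G$ iff it is a subset of $g$.
For $\beta<\kappa^+$, let $C_\beta$ and $Z_\beta$ be the unions of the sets $C^p_\beta$ and $Z^p_\beta$, respectively, over all $p\in G$ with $\beta\in a_p$.
Then
$$(Z_\beta)_{\langle0\rangle}=X_\beta,\qquad(Z_\beta)_{\langle1\rangle}=C_\beta,\qquad(Z_\beta)_{\langle2,i\rangle}=Z_{e_\beta(i)}\text{ for }i<|\beta|.$$
For $\alpha<\kappa$, let
$$\mathcal A_\alpha:=\{Z_\beta\cut\alpha\mid\beta<\kappa^+,\ \alpha\in C_\beta\}.$$
By (b), any two members of $\mathcal A_\alpha$ lie in $\mathcal A^p_\alpha$ for a single $p\in G$, so $\mathcal A_\alpha$ is a chain on $\alpha$.
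The following two claims give Clause~(2) of Definition~\ref{principle}.

\begin{claim} Every $Z_\beta$ is guessed.
\end{claim}
\begin{proof} The set $C_\beta$ is closed by (i).
It is unbounded by density: given $\varepsilon<\kappa$, apply Lemma~\ref{amalgam} once to put $(\beta,\varepsilon)$ into the domain of a condition $p$,
and once more to put $\alpha_p$ into $C_\beta$.
This club is definable in $\mathfrak A(\kappa,Z_\beta)$ from the parameter $1$.
So every $\alpha\in E(\kappa,Z_\beta)$ is in $C_\beta$, and hence satisfies $Z_\beta\cut\alpha\in\mathcal A_\alpha$.
\end{proof}

\begin{claim} Every relation $Y\s\kappa^n$ of $V[G]$ is in $\Def(\kappa,Z_\beta)$ for some $\beta<\kappa^+$.
\end{claim}
\begin{proof} By the $\kappa^+$-cc, a nice name for $Y$ provides a sequence $\langle(p_k,t_k)\mid k<\mu\rangle$ in $V$, with $\mu\le\kappa$,
such that $Y=\{t_k\mid p_k\s g\}$.
Fix $\delta\in[\kappa,\kappa^+)$ with $a_{p_k}\s\delta$ for all $k<\mu$. The relations
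$$W:=\{\langle k\rangle\conc t_k\mid k<\mu\}\quad\text{and}\quad R:=\{\langle k,i,\nu,v\rangle\mid k<\mu,\ p_k(e_\delta(i),\nu)=v\}$$
are in $V$, so we may pick $\beta>\delta$ such that both are sections of $X_\beta$.
Then $W$, $R$ and $Z_\delta$ are sections of $Z_\beta$.
Since $g(e_\delta(i),\nu)=1$ iff $\langle2,i,1,\nu\rangle\in Z_\delta$, a tuple $t$ is in $Y$ iff
$$\exists k\,\Bigl(\langle k\rangle\conc t\in W\ \land\ \forall i\,\forall\nu\,\forall v\,\bigl(\langle k,i,\nu,v\rangle\in R\rightarrow(v=1\leftrightarrow\langle2,i,1,\nu\rangle\in Z_\delta)\bigr)\Bigr).$$
This is a definition of $Y$ in $\mathfrak A(\kappa,Z_\beta)$.
\end{proof}
Thus $\langle\mathcal A_\alpha\mid\alpha<\kappa\rangle$ witnesses $\lin$ in $V[G]$.
\end{proof}

\section{Universality from the linear diamond}

In this section, we prove Theorem~C and deduce Theorem~A.
Fix a $\lin$-sequence $\langle\mathcal A_\alpha\mid\alpha<\kappa\rangle$ and a stationary set $S\s\kappa$.
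We begin by using $S$ to cut the chains.

\begin{defn} For a nonzero limit ordinal $\alpha\in S$, call $x\in\mathcal A_\alpha$ \emph{thin} iff $S\cap E(\alpha,x)$ is bounded in $\alpha$.
Let $S'$ be the set of those $\alpha$ for which $\mathcal A_\alpha$ has a thin member. For $\alpha\in S'$, let
$$N_\alpha:=\bigcap\{\Def(\alpha,x)\mid x\in\mathcal A_\alpha\text{ is thin}\}.$$
\end{defn}

Evidently, $|N_\alpha|\le|\alpha|$, $\alpha^3\in N_\alpha$, and $(y)_{\langle i\rangle}\in N_\alpha$ for every ternary $y\in N_\alpha$ and every $i<\alpha$.

\begin{lemma}[Capturing]\label{capture} For every relation $Y$ on $\kappa$,
there is a club $C\s\kappa$ such that $Y\cut\alpha\in N_\alpha$ for all $\alpha\in C\cap S'$.
\end{lemma}
\begin{proof} Fix a guessed $Z$ and $\varepsilon<\kappa$ such that $Y$ is definable in $\mathfrak A(\kappa,Z)$ with parameters below $\varepsilon$.
Let $C$ be the club of limit points of $(S\cap E(\kappa,Z))\setminus\varepsilon$, and let $\alpha\in C\cap S'$.
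Then $\alpha\in E(\kappa,Z)$, so $Z\cut\alpha\in\mathcal A_\alpha$ and $Y\cut\alpha\in\Def(\alpha,Z\cut\alpha)$.
Also, $S\cap E(\alpha,Z\cut\alpha)$ is unbounded in $\alpha$.

Let $x\in\mathcal A_\alpha$ be thin. By the second part of Lemma~\ref{sections}, $x$ is not of the form $(Z\cut\alpha)_u$ with $u\in\alpha^{<\omega}$.
As $\mathcal A_\alpha$ is a chain, $Z\cut\alpha=(x)_u$ for some $u\in\alpha^{<\omega}$.
By the first part of that lemma, $Y\cut\alpha\in\Def(\alpha,x)$.
\end{proof}

\begin{lemma}[Lifting]\label{lift} Let $\mathcal Y$ be a finite set of relations on $\kappa$, and let $D\s\kappa$ be a club.
There are $\alpha\in D\cap S'$ and a map $j$ from $N_\alpha$ to the relations on $\kappa$ such that:
\begin{enumerate}[(1)]
\item $Y\cut\alpha\in N_\alpha$ and $j(Y\cut\alpha)=Y$ for all $Y\in\mathcal Y$;
\item $\langle\alpha,{\in},y_0,\ldots,y_m\rangle\prec\langle\kappa,{\in},j(y_0),\ldots,j(y_m)\rangle$ for all $y_0,\ldots,y_m\in N_\alpha$.
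\end{enumerate}
\end{lemma}
\begin{proof} By Lemma~\ref{capture}, we may shrink $D$ so that $Y\cut\alpha\in N_\alpha$ for all $Y\in\mathcal Y$ and $\alpha\in D\cap S'$.
Fix a guessed $Z$ and $\varepsilon<\kappa$ such that $D$ and the members of $\mathcal Y$ are definable in $\mathfrak A(\kappa,Z)$ with parameters below $\varepsilon$.
Let $\alpha$ be the least element of $S\cap E(\kappa,Z)$ greater than $\varepsilon$.
Then $\alpha\in D$ and $Z\cut\alpha\in\mathcal A_\alpha$.
Since $S\cap E(\alpha,Z\cut\alpha)\s\varepsilon+1$, the set $Z\cut\alpha$ is thin.
Therefore $\alpha\in S'$ and $N_\alpha\s\Def(\alpha,Z\cut\alpha)$.

Given $y\in N_\alpha$, take a definition of $y$ in $\mathfrak A(\alpha,Z\cut\alpha)$,
and let $j(y)$ be the relation that has the same definition in $\mathfrak A(\kappa,Z)$.
As $\mathfrak A(\alpha,Z\cut\alpha)\prec\mathfrak A(\kappa,Z)$, this does not depend on the definition chosen, and (1) and (2) follow.
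\end{proof}

We also need the usual description of analytic sets by formulas.

\begin{lemma}\label{coding} For every analytic $Q\s\kappa^\kappa\times\kappa^\kappa$,
there are a relation $A$ on $\kappa$ and a first-order sentence $\theta$ such that, for all $\eta,\xi\s\kappa\times\kappa$,
$$(\eta,\xi)\in Q\iff\exists\zeta\s\kappa\times\kappa\ \ \langle\kappa,{\in},A,\eta,\xi,\zeta\rangle\models\theta.$$
\end{lemma}
\begin{proof} Let $Q$ be the projection of the closed set $F\s(\kappa^\kappa)^3$.
As $\kappa^{<\kappa}=\kappa$, the complement of $F$ may be written as $\bigcup_{k<\mu}[s^0_k]\times[s^1_k]\times[s^2_k]$,
where $\mu\le\kappa$ and, for each $k$, the three sequences have a common nonzero length. Put
$$A:=\{\langle k,\nu,s^0_k(\nu),s^1_k(\nu),s^2_k(\nu)\rangle\mid k<\mu,\ \nu\in\dom(s^0_k)\}.$$
Let $\theta$ say that $\eta,\xi,\zeta$ are total functions and that, for every $k$ occurring as a first coordinate in $A$,
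some $\langle k,\nu,v_0,v_1,v_2\rangle\in A$ satisfies $(v_0,v_1,v_2)\neq(\eta(\nu),\xi(\nu),\zeta(\nu))$.
Then $\theta$ holds iff $(\eta,\xi,\zeta)\in F$.
\end{proof}

Since $S$ was arbitrary, the following is Theorem~C.

\begin{thm}\label{universal} ${Q}\redulo{\sqc S}$ for every analytic quasi-order $Q$ over $\kappa^\kappa$.
\end{thm}
\begin{proof} Let $A$ and $\theta$ be given by Lemma~\ref{coding}.
For $\alpha\in S'$ and binary relations $x,y\in N_\alpha$, write $x\rightarrow_\alpha y$ iff there is a binary $z\in N_\alpha$ such that
$$\langle\alpha,{\in},A\cut\alpha,x,y,z\rangle\models\theta.$$
Let $\preceq_\alpha$ be the reflexive and transitive closure of $\rightarrow_\alpha$ over the binary relations in $N_\alpha$.
List the ternary relations in $N_\alpha$, possibly with repetitions, as $\langle y^i_\alpha\mid i<\alpha\rangle$.
For each $i<\kappa$, define $f_i:\kappa^\kappa\rightarrow2^\kappa$ by
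$$f_i(\eta)(\alpha):=\begin{cases}
1,&\text{if }\alpha\in S',\ i<\alpha,\ \eta\cut\alpha\in N_\alpha\text{ and }(y^i_\alpha)_{\langle i\rangle}\preceq_\alpha\eta\cut\alpha;\\
0,&\text{otherwise}.
\end{cases}$$
Since $\eta\cut\alpha=\eta\cap(\alpha\times\alpha)$ is determined by $\eta\restriction\alpha$, each $f_i$ is $1$-Lipschitz.
We show that one of these maps is a reduction.

\begin{claim}\label{forward} For every $i<\kappa$, if $(\eta,\xi)\in Q$, then $f_i(\eta)\sqc Sf_i(\xi)$.
\end{claim}
\begin{proof} Pick $\zeta$ with $\langle\kappa,{\in},A,\eta,\xi,\zeta\rangle\models\theta$.
By L\"owenheim--Skolem and Lemma~\ref{capture}, there is a club $C$ such that, for all $\alpha\in C\cap S'$,
the restriction of this structure to $\alpha$ satisfies $\theta$, and $\eta\cut\alpha,\xi\cut\alpha,\zeta\cut\alpha\in N_\alpha$.
For these $\alpha$ we have $\eta\cut\alpha\rightarrow_\alpha\xi\cut\alpha$, and hence $f_i(\eta)(\alpha)\le f_i(\xi)(\alpha)$.
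Outside $S'$, both functions vanish.
\end{proof}

\begin{claim}\label{diagonal} There is $i<\kappa$ such that $f_i(\eta)\sqc Sf_i(\xi)$ implies $(\eta,\xi)\in Q$, for all $\eta,\xi\in\kappa^\kappa$.
\end{claim}
\begin{proof} Otherwise, choose for each $i<\kappa$ functions $\eta_i,\xi_i$ with $(\eta_i,\xi_i)\notin Q$ and a club $D_i$ such that
$f_i(\eta_i)(\alpha)\le f_i(\xi_i)(\alpha)$ for all $\alpha\in D_i\cap S$. Put
$$Y_0:=\{\langle i,\nu,\eta_i(\nu)\rangle\mid i,\nu<\kappa\}\quad\text{and}\quad Y_1:=\{\langle i,\nu,\xi_i(\nu)\rangle\mid i,\nu<\kappa\}.$$
Apply Lemma~\ref{lift} to $\{A,Y_0,Y_1\}$ and the diagonal intersection of $\langle D_i\mid i<\kappa\rangle$, obtaining $\alpha$ and $j$.
As $Y_0\cut\alpha\in N_\alpha$, there is $i<\alpha$ with $y^i_\alpha=Y_0\cut\alpha$.
The sections of $Y_0\cut\alpha$ and $Y_1\cut\alpha$ at $\langle i\rangle$ are $\eta_i\cut\alpha$ and $\xi_i\cut\alpha$.
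So these are in $N_\alpha$ and, by Clauses (1) and (2) of Lemma~\ref{lift}, $j$ sends them to $\eta_i$ and $\xi_i$.

Now $(y^i_\alpha)_{\langle i\rangle}=\eta_i\cut\alpha$, so $f_i(\eta_i)(\alpha)=1$.
As $\alpha\in D_i\cap S$, also $f_i(\xi_i)(\alpha)=1$. This means that there is a finite path
$$\eta_i\cut\alpha=x_0\rightarrow_\alpha x_1\rightarrow_\alpha\cdots\rightarrow_\alpha x_n=\xi_i\cut\alpha,$$
possibly with $n=0$. For each $k<n$, let $z_k\in N_\alpha$ witness that $x_k\rightarrow_\alpha x_{k+1}$.
Since $j(A\cut\alpha)=A$, Lemma~\ref{lift}(2) yields
$$\langle\kappa,{\in},A,j(x_k),j(x_{k+1}),j(z_k)\rangle\models\theta,$$
so that $(j(x_k),j(x_{k+1}))\in Q$.
As $Q$ is reflexive and transitive, it follows that $(\eta_i,\xi_i)=(j(x_0),j(x_n))\in Q$, contrary to the choice of this pair.
\end{proof}

For $i$ as in Claim~\ref{diagonal}, the two claims show that $f_i$ witnesses ${Q}\redulo{\sqc S}$.
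\end{proof}

We conclude with Theorem~A, under weaker hypotheses.

\begin{cor}\label{main} Suppose that $\kappa$ is uncountable, $\kappa^{<\kappa}=\kappa$ and $2^\kappa=\kappa^+$.
Then the poset $\mathbb P$ of Definition~\ref{poset} preserves all cofinalities and the continuum function,
and forces that ${Q}\redulo{\sqc S}$ for all analytic quasi-orders $Q$ over $\kappa^\kappa$ and all stationary $S\s\kappa$.
\end{cor}
\begin{proof} By Lemma~\ref{preserve}, $\mathbb P$ preserves cofinalities and adds no sequences of ordinals of length less than $\kappa$.
For a cardinal $\lambda\ge\kappa$, there are at most $(\kappa^+)^{\kappa\cdot\lambda}=2^\lambda$ nice names for subsets of $\lambda$.
So the continuum function is unchanged.
By Theorem~\ref{forcing}, $\lin$ holds in the extension, and we apply Theorem~\ref{universal} there.
\end{proof}

\section{Concluding remarks}

\begin{remark} The formula defining $f_i(\eta)(\alpha)$ makes sense for any $\eta\in\kappa^{\le\kappa}$ with $\alpha\in\dom(\eta)$.
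It thus extends $f_i$ to a map from $\kappa^{\le\kappa}$ to $2^{\le\kappa}$ that preserves lengths and inclusion.
Taking $Q$ to be the analytic quasi-order $\sq T$, for a stationary $T\s\kappa$, we recover \cite[Theorem~A]{FMR} as well.
\end{remark}

\begin{remark} If $\alpha$ is regular and uncountable and $S\cap\alpha$ is stationary in $\alpha$,
then no member $x$ of $\mathcal A_\alpha$ is thin, because $E(\alpha,x)$ is a club in $\alpha$.
So these points are automatically left out of $S'$.
In \cite{FMR}, they are removed by a separate argument in the case that $S$ is ineffable.
\end{remark}

\begin{remark} Our proof bypasses $\dl^*_S(\Pi^1_2)$, and does not establish it.
For that principle, and for its validity in extender models, we refer the reader to \cite{FMR,Fer}.
\end{remark}

\end{document}
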